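# A short proof of Schoen's classification of fiber products with vanishing third Betti number

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schoen showed that a desingularized fiber product of semi-stable elliptic surfaces can have vanishing third Betti number in exactly thirteen characteristics. We give a short proof of his theorem. The thirteen primes are read off from the differences of four rational numbers, and the level-by-level study of isogenies is replaced by two uniform lemmas on monodromy.

**Contents**

1. Introduction
2. Notations and standard facts
3. The third Betti number
4. Elliptic surfaces with four singular fibers
5. Automorphisms which preserve the monodromy
6. An obstruction to isomorphic monodromy
7. The canonical sheaf
8. Proof of Theorem 1.1

## 1. Introduction

Fix an algebraically closed field $k$ of characteristic $p\ge 0$ and a smooth, connected, projective curve $X$ over $k$. Take two relatively minimal semi-stable elliptic surfaces with section, $\pi:Y\to X$ and $\pi':Y'\to X$, neither of which is smooth over $X$. The threefold $\bar W=Y\times_XY'$ has an ordinary double point at each pair of nodes lying over the same point of $X$, and it is smooth elsewhere. Let $W$ be its blow-up at these points, and let $l\ne p$ be a prime. The following result is due to Schoen [Sch, Theorem 1.1].

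**Theorem 1.1.** *The threefolds $W$ with $h^3(W,\mathbb Q_l)=0$ have these properties.*

(i) *They occur only for* $p\in\{2,3,5,7,11,17,29,31,41,73,251,919,9001\}$.

(ii) *Each has a model over $\mathbb F_p$ if $p\neq2$, and over $\mathbb F_4$ if $p=2$.*

(iii) *For every $p$ in* (i), *the values which $h^0(W,\Omega^3_{W/k})$ takes on them are exactly the numbers $p^n+p^{n'}-1$ with $n,n'\in\mathbb Z_{\ge0}$.*

(iv) *Each value is taken on only finitely many isomorphism classes.*

The only earlier proof known to us is Schoen's. It first computes $h^3(W,\mathbb Q_l)$ for every $W$, using the local invariant cycle theorem, the isogeny theorem, weights and the cohomology of the singular fibers. It then quotes the classification of surfaces with four singular fibers by Beauville [Be], Lang [La], Ito [I1], [I2] and Schweizer [Schw]. Finally it tabulates the automorphisms of the sets of critical values, decides level by level which of them come from isogenies, and lists twenty-one classes of fiber products.

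We bypass the general formula for $h^3$ and the list of classes, and we do not reprove them. In §3 the Euler–Poincaré formula and one point count show that the problem is to find two non-isomorphic monodromy representations on the same four-punctured line. In §5 the same formula shows that the Klein four-group of the punctures always preserves the monodromy if $p\ne2$. This leaves only six integers to factor, and their prime divisors are the primes in (i). In §6 a single invariant distinguishes the two representations in every case needed for existence. Section 7 computes the Hodge number and §8 assembles the proof. We also prove the classification of surfaces with four singular fibers, in all characteristics at once (§4). A reader who quotes it, as Schoen does, may skip that proof.

Several ingredients are borrowed.

- The criterion of §3 is a variant of [Sch, Corollary 3.2]. The computation in §7 and the idea of comparing cross ratios are also from [Sch].
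- Cynk and van Straten [Cy-vS, §6.2] found examples in most of these characteristics through congruences between cross ratios. Point counts are used to prove $h^3=0$ for a related threefold in [BCCO].
- Section 4 combines Szpiro's Kodaira–Spencer argument [Sz], the usual lattice argument for extremal surfaces (cf. [Be], [Mi-Pe], [La]) and the Tate normal form [Ku]. The four numbers $256J_N$ of §5 are familiar from [Ch-Ch].
- Over $\mathbb C$, invariance under the four-group follows from Fricke's trace coordinates (cf. [Lu]). Our proof applies the idea of Katz's rigidity criterion [Ka2, 1.1.2] to an Asai sheaf.

## 2. Notations and standard facts

$g$ is the genus of $X$, and $K=k(X)$.

$E$ is the generic fiber of $\pi$. Its invariant $j(E)$ is non-constant.

$S\subset X$ is the set of critical values of $\pi$. The fiber over $s\in S$ has type $\mathrm I_{m_s}$.

$\omega=\pi_*\omega_{Y/X}$. One has $\omega_{Y/X}\simeq\pi^*\omega$ and $12\deg\omega=\sum_{s\in S} m_s$.

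$E',S',m'_s,\omega'$ are the corresponding objects for $\pi'$.

$\iota:U=X-(S\cup S')\to X$ is the inclusion, and $f:W\to X$ is the projection.

$L$ and $L'$ are the restrictions of $R^1\pi_*\mathbb Q_l$ and $R^1\pi'_*\mathbb Q_l$ to $U$. We also regard them as representations of $\pi_1(U)$.

$E^{(p^n)}$ is obtained from $E$ by raising the coefficients of a Weierstrass equation to the power $p^n$. If $p=0$, only $n=0$ is allowed and $p^n$ means $1$.

We use three standard facts throughout.

**(A) The Tate curve** [Sil2, Ch. V]. Over the completion of $K$ at $s\in S$ one has $E\simeq\mathbb G_m/q_s^{\mathbb Z}$, with $\operatorname{ord}_sq_s=-\operatorname{ord}_sj(E)=m_s$. Hence inertia acts on $L$ through $\mathbb Z_l(1)$, unipotently and non-trivially. Isogenies preserve semi-stability, $S$ and $L$. An isogeny of prime degree $r\ne p$ multiplies or divides each $m_s$ by $r$. The Frobenius isogeny $E\to E^{(p^n)}$ multiplies each $m_s$ by $p^n$.

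**(B) Igusa's theorem** [Ig]. The image of $\pi_1(U)$ on $L$ is open in $SL_2(\mathbb Z_l)$. In particular $L$ is self-dual and absolutely irreducible.

**(C) The Euler–Poincaré formula** [Ka1, Ch. 2]. Let $M$ be a tamely ramified lisse $\mathbb Q_l$-sheaf on a dense open subset $\iota:U\to X$. Write $d_x(M)$ for the codimension in $M$ of the invariants of inertia at $x$. Then $H^0(X,\iota_*M)$ and $H^2(X,\iota_*M)$ are the invariants and the coinvariants of $\pi_1(U)$ on $M$, and
$$\chi(X,\iota_*M)=(2-2g)\operatorname{rank}M-\sum_{x\in X-U}d_x(M).$$

## 3. The third Betti number

**Proposition 3.1.** *If $h^3(W,\mathbb Q_l)=0$, then*
$$X\simeq\mathbb P^1,\qquad S=S',\qquad |S|=4,\qquad L\not\simeq L'.\tag{3.1}$$
*Conversely, suppose that $\pi$ and $\pi'$ are defined over a finite field and that* (3.1) *holds for one $l$. Then $h^3(W,\mathbb Q_l)=0$ for every $l\neq p$.*

*Proof.* By (A), $d_s(L)=1$ for $s\in S$. Also $d_s(L\otimes L')=2$ for $s\in S\cup S'$, since the Jordan blocks of inertia have sizes $3,1$ if $s\in S\cap S'$ and sizes $2,2$ otherwise. Put $\epsilon=1$ if $L\simeq L'$ and $\epsilon=0$ if not. By (B), $h^0$ and $h^2$ vanish for $\iota_*L$, and both equal $\epsilon$ for $\iota_*(L\otimes L')$. So (C) gives
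$$h^1(X,\iota_*L)=4g-4+|S|,\qquad h^1(X,\iota_*(L\otimes L'))=8g-8+2|S\cup S'|+2\epsilon.\tag{3.2}$$

Suppose that $h^3(W,\mathbb Q_l)=0$. As $X$ is a curve, the term $H^1(X,R^2f_*\mathbb Q_l)$ survives in the Leray spectral sequence, so it is zero. It surjects onto $H^1(X,\iota_*\iota^*R^2f_*\mathbb Q_l)$, because the adjunction map has kernel and cokernel of finite support. By the Künneth formula $L\otimes L'$ is a direct summand of $\iota^*R^2f_*\mathbb Q_l$. Hence the second number in (3.2) vanishes, which forces $g=0$. The first number is non-negative, so $|S|\ge4$, and likewise $|S'|\ge 4$. Now (3.1) follows.

Conversely, (3.1) and (3.2) show that $\iota_*L$, $\iota_*L'$ and $\iota_*(L\otimes L')$ have no cohomology. Let $\mathbb F_q$ be any field of definition over which the points of $S$ and the components, nodes and branches of the singular fibers are all rational. At $s\in S$, Frobenius acts by $1$ on the inertia invariants of $L$ and by $q$ on the quotient, and the same holds for $L'$. Its eigenvalues on the inertia invariants of $L\otimes L'$ are therefore $1$ and $q$.

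For $x\in U(\mathbb F_q)$ let $q+1-a_x$ and $q+1-a'_x$ be the numbers of points on the two fibers. Grothendieck's trace formula for our three sheaves reads
$$\sum_x a_x=\sum_x a'_x=-4,\qquad \sum_x a_xa'_x=-4(q+1).$$
So the number of points of $W$ over $U$ is
$$\sum_x(q+1-a_x)(q+1-a'_x)=(q-3)(q+1)^2+8(q+1)-4(q+1)=(q+1)(q-1)^2.$$
The fiber of $\bar W$ over $s\in S$ has $m_sm'_sq^2$ points. Of these, $m_sm'_s$ are double points, and the blow-up replaces each by $\mathbb P^1\times\mathbb P^1$. Thus
$$\#W(\mathbb F_q)=(q+1)(q-1)^2+2(q^2+q)\sum_{s\in S}m_sm'_s .$$
The same polynomial counts the points over every finite extension of $\mathbb F_q$. The eigenvalues of Frobenius on $H^i$ have absolute value $q^{i/2}$ for every $l$ [De], so $W$ has no cohomology in odd degrees. $\square$

## 4. Elliptic surfaces with four singular fibers

From now on $X=\mathbb P^1$. Each row of Table 4.1 describes a curve
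$$y^2+a_1xy+a_3y=x^3+a_2x^2\tag{4.1}$$
over $\mathbb Z[1/N](t)$. The last column starts with the value of $m_s$ at $t=\infty$.

**Table 4.1**

| curve | $N$ | $(a_1,a_2,a_3)$ | $\Delta$ | $(m_s)$ |
|---|---|---|---|---|
| $E_3$ | 3 | $(3t,\ 0,\ t^3-1)$ | $27(t^3-1)^3$ | $3,3,3,3$ |
| $\tilde E_3$ | 3 | $(3t,\ 0,\ 1)$ | $27(t^3-1)$ | $9,1,1,1$ |
| $E_4$ | 4 | $(4t,\ t^2-1,\ 4t^3-4t)$ | $2^8t^2(t^2-1)^4$ | $2,2,4,4$ |
| $\tilde E_4$ | 4 | $(4t,\ 1,\ 4t)$ | $2^8t^2(t^2-1)$ | $8,2,1,1$ |
| $E_5$ | 5 | $(1-t,\ -t,\ -t)$ | $t^5(t^2-11t-1)$ | $5,5,1,1$ |
| $E_6$ | 6 | $(1-t,\ -t-t^2,\ -t-t^2)$ | $t^6(t+1)^3(9t+1)$ | $2,6,3,1$ |

**Proposition 4.1.** (i) *Let $E/K$ be semi-stable with $|S|=4$. In a suitable coordinate $t$ one has $E\simeq E_0^{(p^n)}$, where $E_0$ is a curve of the table with $p\nmid N$.*

(ii) *If $p\nmid N$, each curve of the table is semi-stable, with the four singular fibers shown.*

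(iii) *In a suitable coordinate, the curve $E$ of* (i) *is isogenous to $E_N$.*

We call $N$ the *type* and $n$ the *exponent* of $E$. Both are determined by the numbers $m_s$.

*Proof.* (i) Write $j(E)=j_0^{p^n}$ with $dj_0\ne0$, and choose $E_0/K$ with invariant $j_0$. Then $E$ is a quadratic twist of $E_0^{(p^n)}$. After twisting $E_0$ by the same character we have $E\simeq E_0^{(p^n)}$. By (A) we may therefore assume that $dj(E)\ne0$.

The Kodaira–Spencer map $\omega^{\otimes2}\to\Omega^1_X(S)\simeq\mathcal O(2)$ is then non-zero, and at $s\in S$ it takes a local generator to $dq_s/q_s$ [Ka-Ma, §10.13]. Since $\deg\omega>0$, it must be an isomorphism. Thus $\deg\omega=1$, $\sum m_s=12$, and no $m_s$ is divisible by $p$.

It follows that $Y$ is rational, so its Néron–Severi lattice is unimodular of rank $10$. The zero section and the fiber components span a sublattice of rank $2+\sum(m_s-1)=10$ and discriminant $\prod m_s$, with quotient $E(K)$ [Schü-Sh, §§6, 8]. Hence $|E(K)|^2=\prod m_s$. Of the fifteen partitions of $12$ into four parts, only the six in the table have square product. In the order of the table they give $|E(K)|=9,3,8,4,5,6$.

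So $E(K)$ contains a point $P$ of order $N$, and $p\nmid N$. This needs comment only for $N=4$. A finite subgroup of an elliptic curve has at most two generators, which settles order $8$. If $E(K)$ were $(\mathbb Z/2)^2$, then by (A) every $m_s$ would be even, which settles order $4$.

As $\omega\simeq\mathcal O(1)$, the curve $E$ has an everywhere minimal Weierstrass equation in which $a_i$ is a binary form of degree $i$. Non-zero multiples of $P$ do not meet the zero section [Sil, VII.3.1], so their coordinates are forms of degrees $2$ and $3$. If three such multiples sum to zero, the slope $v$ of the line through them satisfies the monic equation $v^2+a_1v=a_2+x_1+x_2+x_3$. It is therefore a linear form.

We may thus move $P$ to $(0,0)$ and its tangent to $y=0$. The equation takes the shape (4.1), with $a_3\ne0$ and $2P=(-a_2,\,a_1a_2-a_3)$. So $N=3$ if and only if $a_2=0$. If $N>3$, let $v$ be the slope of the line through $P$ and $2P$, and put $u=v+a_1$. Then
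$$a_1=u-v,\qquad a_3=ua_2,\qquad -3P=(uv,\,uv^2).$$
The conditions $-3P=P$, $-3P=2P$ and $-3P=3P$ become respectively
$$v=0\quad(N=4),\qquad a_2=-uv\quad(N=5),\qquad a_2=-v(u+v)\quad(N=6).$$
For $N=5,6$ the forms $u,v$ are independent, since $j(E)$ is non-constant. The coordinate $t=v/u$ then gives $E_5$ or $E_6$. In the other two cases
$$\begin{aligned}N=3:&\quad \Delta=a_3^3(a_1^3-27a_3),&c_4&=a_1(a_1^3-24a_3);\\ N=4:&\quad\Delta=a_1^2a_2^4(a_1^2-16a_2),&c_4&=a_1^4-16a_1^2a_2+16a_2^2.\end{aligned}$$
Semi-stability means that $\Delta$ and $c_4$ have no common zero. Equivalently, $a_1$ is prime to $a_3$ if $N=3$, and prime to $a_2$ if $N=4$. The displayed factors of $\Delta$ are then pairwise coprime.

If $N=3$, the multiplicities $(9,1,1,1)$ and $(3,3,3,3)$ force $a_3=z^3$ and $a_1^3-27a_3=27z^3$ respectively, with $z$ linear. Take $t=a_1/(3z)$. If $N=4$, the three factors have degrees $1,2,2$ but only four zeros in all. So $a_2=z^2$ or $a_1^2-16a_2=16z^2$, with $z$ linear. Take $t=a_1/(4z)$. This gives the first four rows.

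(ii) For $N=3,4$ apply the coprimality criterion just found. For $N=5,6$ the formulas above show that $(0,0)$ has order $N$. This excludes additive reduction, at which a torsion subgroup of order prime to $p$ has at most four elements. The numbers $m_s$ are read off from $\Delta$, regarded as a form of degree $12$.

(iii) Frobenius is an isogeny, so only $\tilde E_3$ and $\tilde E_4$ need attention. Divide them by a point of order $3$ and $2$ respectively. By (A) the new multiplicities are prime to $p$. So the quotient has exponent $0$, and they sum to $12$. Again by (A), they can only be $(3,3,3,3)$ and $(4,4,2,2)$. Now apply (i). $\square$

## 5. Automorphisms which preserve the monodromy

For a set $S\subset\mathbb P^1$ of four points with cross ratio $\lambda$, put
$$J(S)=\frac{(\lambda^2-\lambda+1)^3}{\lambda^2(\lambda-1)^2}.$$
In every characteristic $J(S)$ is a complete projective invariant of $S$. The three double transpositions of $S$ are induced by involutions of $\mathbb P^1$, which generate a Klein four-group $V_4\subset\operatorname{Aut}(X,S)$. The quotient $\operatorname{Aut}(X,S)/V_4$ is the stabilizer of $\lambda$ under the usual action of $\mathfrak S_3$. If $p\ne2$, it is trivial unless $J(S)\in\{0,27/4\}$. If $p\neq2,3$, it has order $3$ for $J(S)=0$ and order $2$ for $J(S)=27/4$.

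By Table 4.1, a curve of type $N$ has $J(S)=J_N$, where
$$J_3=0,\qquad J_4=\frac{3^3}{2^2},\qquad J_5=\frac{2^6\,31^3}{5^3},\qquad J_6=\frac{73^3}{2^6\,3^4}.$$
The six differences are
$$\begin{aligned}
J_4-J_3&=\frac{3^3}{2^2},& J_5-J_3&=\frac{2^6\,31^3}{5^3},& J_6-J_3&=\frac{73^3}{2^6\,3^4},\\
J_5-J_4&=\frac{11^2\,251^2}{2^2\,5^3},& J_6-J_4&=\frac{5^2\,7^2\,17^2}{2^6\,3^4},& J_5-J_6&=\frac{29\cdot41\cdot919\cdot9001}{2^6\,3^4\,5^3}.
\end{aligned}\tag{5.1}$$
The primes in the numerators are exactly those of Theorem 1.1(i).

**Proposition 5.1.** *Suppose that $p\ne2$, that* (3.1) *holds, and that $E$ has type $N$. Then for some $N'\ne N$ the numerator of $J_N-J_{N'}$ is zero in $k$.*

The proof rests on the following lemma.

**Lemma 5.2.** *If $p\ne2$ and $|S|=4$, then $\alpha^*L\simeq L$ on $X-S$ for every $\alpha\in V_4$.*

*Proof.* Let $\alpha\ne1$. It has two fixed points, both outside $S$. Exchanging the factors of $M=L\otimes\alpha^*L$ lifts $\alpha$ to an involution of $M$. So $M$ descends to a lisse sheaf $A$ of rank $4$ on $X/\langle\alpha\rangle\simeq\mathbb P^1$ with four points removed. These are the two points below $S$ and the two branch points.

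At a point below $S$ the quotient map is étale, so $A$ is tame and $d(A)=d(M)=2$. At the branch point below a fixed point $x$, inertia acts on $M_x=L_x\otimes L_x$ by exchanging the factors. There $A$ is tame and $d(A)=\dim\bigwedge^2L_x=1$. Formula (C) gives the Euler characteristic
$$2\cdot4-(2+2+1+1)=2>0.$$
Hence $A$ has non-zero invariants or coinvariants, and so does its pullback $M$. By (B), $\alpha^*L\simeq L$. $\square$

*Proof of Proposition 5.1.* Suppose that none of these numerators is zero in $k$. Since $S=S'$, the curve $E'$ also has type $N$. By Proposition 4.1(iii) we may assume that $E=E_N$ and $E'=\alpha^*E_N$ with $\alpha\in\operatorname{Aut}(X,S)$.

If $N=5$ or $6$, then $J(S)\ne J_3,J_4$ in $k$, so $\operatorname{Aut}(X,S)=V_4$. If $N=3$ or $4$, then $p\ne3$, because $J_3\neq J_4$ in $k$. In this case $\operatorname{Aut}(X,S)$ is generated by $V_4$ and $t\mapsto\zeta t$, where $\zeta$ is a primitive cube root of unity for $N=3$ and $\zeta=-1$ for $N=4$. This substitution multiplies each $a_i$ by $\zeta^i$, so it preserves the isomorphism class of $E_N$.

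In all cases Lemma 5.2 gives $L'=\alpha^*L\simeq L$, contrary to (3.1). $\square$

## 6. An obstruction to isomorphic monodromy

**Lemma 6.1.** *Suppose that $S=S'$ and that $m_rm_sm'_rm'_s$ is not a square for some $r,s\in S$. Then $L\not\simeq L'$ for some $l\ne p$.*

*Proof.* Choose $l\ne p$ for which this integer is not a square in $\mathbb Q_l$. Fix a generator of $\mathbb Z_l(1)$, so that the Weil pairings take values in $\mathbb Q_l$. Suppose that the rational Tate modules of $E$ and $E'$, which are dual to $L$ and $L'$, are isomorphic. As they have dimension two, the isomorphism multiplies the pairing by a constant $c\in\mathbb Q_l^*$.

For $x\in S$ let $\gamma$ be an element of inertia which maps to the chosen generator. The Tate uniformization gives a basis $e_1,e_2$ with
$$\langle e_1,e_2\rangle=1,\qquad \gamma e_1=e_1,\qquad \gamma e_2=e_2+m_xe_1.$$
For $w=b_1e_1+b_2e_2$ we get $\langle\gamma w,w\rangle=m_xb_2^2$. The same computation for $E'$ shows that $m'_x\in c\,m_x(\mathbb Q_l^*)^2$ for every $x\in S$. Taking $x=r$ and $x=s$ gives a contradiction. $\square$

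## 7. The canonical sheaf

**Proposition 7.1.** *If $E$ and $E'$ each have four singular fibers and have exponents $n$ and $n'$, then $h^0(W,\Omega^3_{W/k})=p^n+p^{n'}-1$.*

*Proof.* Since $\sum m_s=12p^n$, we have $\deg\omega=p^n$. Likewise $\deg\omega'=p^{n'}$. Relative dualizing sheaves multiply in fiber products, so the dualizing sheaf of $\bar W$ is the pullback of
$$\Omega^1_X\otimes\omega\otimes\omega'\simeq\mathcal O(p^n+p^{n'}-2).$$
Blowing up the double points gives $\Omega^3_{W/k}\simeq f^*\mathcal O(p^n+p^{n'}-2)\otimes\mathcal O_W(Q)$, where $Q$ is the exceptional divisor. As $\bar W$ is normal and the fibers of $f$ are connected, $f_*\mathcal O_W(Q)=\mathcal O_X$. The projection formula finishes the proof. $\square$

## 8. Proof of Theorem 1.1

Let $h^3(W,\mathbb Q_l)=0$. By Proposition 3.1 the conditions (3.1) hold, so Proposition 4.1 applies to both $E$ and $E'$.

(i) The prime $2$ is on the list. If $p\ne2$, apply Proposition 5.1 and (5.1).

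(ii) Put $F=\mathbb F_p$ if $p\neq2$, and $F=\mathbb F_4$ if $p=2$. In the coordinate $t$ of Proposition 4.1(i), the curve $E$ is defined over $\mathbb F_p(t)$. We claim that $S\subset\mathbb P^1(F)$. For types $4$ and $6$ this is clear from Table 4.1. For $p=2$ it holds because every quadratic over $\mathbb F_2$ splits over $\mathbb F_4$. For odd $p$, Proposition 5.1 and (5.1) leave two cases.

- For type $3$ we have $p\in\{31,73\}$. Then $p\equiv1\pmod 3$, so $t^3-1$ splits.
- For type $5$ we have $p\in\{11,29,31,41,251,919,9001\}$. Then $p\equiv\pm1\pmod5$, so $t^2-11t-1$, of discriminant $125$, splits.

The same holds for $E'$ in its own coordinate $t'$. The change of coordinate from $t$ to $t'$ takes four $F$-rational points to $F$-rational points, so it is defined over $F$. Thus both curves are defined over $F(t)$. As $F$ is perfect, their minimal regular models, the fiber product and its blow-up are all defined over $F$.

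(iii) By Proposition 7.1 no other values occur. For existence, fix $p$ in the list and $n,n'\geq 0$.

Suppose first that $p\ne3$. By (5.1) there are types $N\ne N'$, both prime to $p$, with $J_N=J_{N'}$ in $k$. So some $\alpha\in PGL_2(\bar{\mathbb F}_p)$ carries the critical values of $E_N$ to those of $E_{N'}$. Put
$$E=E_N^{(p^n)},\qquad E'=\alpha^*E_{N'}^{(p^{n'})}.$$
The set of classes of the products $m_rm_s$ modulo squares does not depend on the exponent. For types $3,4,5,6$ it is respectively
$$\{1\},\qquad\{1,2\},\qquad\{1,5\},\qquad\{1,2,3,6\}.$$
These sets are distinct, so the hypothesis of Lemma 6.1 holds.

If $p=3$, use the same formulas with $N=N'=4$ and $\alpha(t)=1-t$, which preserves $S=\mathbb P^1(\mathbb F_3)$. Then $m_\infty m_0m'_\infty m'_0=32\cdot3^{2n+2n'}$ is not a square, so Lemma 6.1 again applies.

In both cases (3.1) holds for some $l$, and the two surfaces are defined over a finite field. Proposition 3.1 gives $h^3(W,\mathbb Q_l)=0$ for every $l\ne p$, and Proposition 7.1 gives $h^0(W,\Omega^3_{W/k})=p^n+p^{n'}-1$.

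(iv) By Proposition 7.1 the Hodge number bounds $n$ and $n'$. By Proposition 4.1(i), $W$ is determined by these exponents, two rows of Table 4.1 and a change of coordinate which matches two given sets of four points. There are at most $24$ such changes of coordinate. $\square$
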